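\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Pointwise versus uniform dual ergodicity \\ for dynamical systems with infinite measure}
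\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle the question of whether every pointwise dual ergodic transformation has a \emph{Darling-Kac set}. The answer is no. We give explicit counterexamples among random compositions of Boole maps. We also show that every pointwise dual ergodic transformation has the same natural extension as a counterexample, which is exact if the original map is exact.

Up to \emph{similarity}, however, the answer is yes. Given a pointwise dual ergodic transformation, we construct a similar transformation with a set on which the Abel means of the transfer operator converge uniformly. Under a mild condition on the return sequence, much weaker than regular variation, this set is a Darling-Kac set.
\end{abstract}

\section{Introduction and main results}
\label{sec-intro}

Let $f:X\to X$ be a conservative ergodic measure preserving transformation of a standard $\sigma$-finite measure space $(X,\mu)$ with $\mu(X)=\infty$. Denote its transfer operator by $L$ and write $S_nv=\sum_{j=0}^nL^jv$. One calls $f$ \emph{pointwise dual ergodic}, with \emph{return sequence} $a_n$, when
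\begin{equation}\label{eq-pde}
a_n^{-1}S_nv\to\int_Xv\,d\mu\quad\text{a.e., for every }v\in L^1(X).
\end{equation}
A set $A$ of finite positive measure is a \emph{Darling-Kac set} when the convergence for $v=1_A$ is uniform on $A$. Maps possessing such a set are called \emph{uniformly dual ergodic}. These sets go back to the work of Darling and Kac~\cite{DarlingKac57} on Markov processes. They are a standard hypothesis for limit theorems in infinite ergodic theory (see for instance~\cite{Aaronson86,Aaronson,AaronsonDenker90}), and they have been constructed for large classes of maps in~\cite{Thaler95,Zweimuller00,MT13}.

For fixed $v$, Egorov's theorem gives many sets on which~\eqref{eq-pde} is uniform. The difficulty is that a Darling-Kac set has to be both the observable and the domain of uniformity. Whether every pointwise dual ergodic transformation has one is stated as an open question by Melbourne and Terhesiu~\cite[Section~1]{MT13} and by Aaronson and Zweim\"uller~\cite[Section~3]{AZ}. The best general result that we know of is~\cite[Proposition~3.1]{AZ}. It produces \emph{limited sets}, on which the upper bound in~\eqref{eq-pde} is uniform.

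In this paper we show that the lower bound cannot in general be made uniform. We then show that the obstruction can be removed by passing to a similar transformation.

\subsection{Random Boole maps}

For $c>0$, the Boole map $x\mapsto x-c/x$ preserves Lebesgue measure on $\R$ and is a basic example of a uniformly dual ergodic map (see~\cite{Aaronson78,Thaler95}, and~\cite{Aaronson26} for general parabolic inner functions). We let the parameter be driven by another system.

Let $\sigma:\Omega\to\Omega$ be a homeomorphism of a compact metric space with the specification property, and let $\nu$ be an ergodic invariant probability measure of full support. Examples are two-sided Bernoulli shifts on finitely many symbols and hyperbolic toral automorphisms. Given a continuous function $c:\Omega\to(0,\infty)$, define
\begin{equation}\label{eq-Boole}
f:\Omega\times\R\to\Omega\times\R,\qquad f(\omega,x)=\Bigl(\sigma\omega,\;x-\frac{c(\omega)}{x}\Bigr).
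\end{equation}
This map preserves $\mu=\nu\times{\rm Leb}$. Set $\bar c=\int_\Omega c\,d\nu$.

\begin{thm}\label{thm-Boole}
The map~\eqref{eq-Boole} is conservative, ergodic and pointwise dual ergodic, with $a_n=\pi^{-1}\sqrt{2n/\bar c}$. It has a Darling-Kac set if and only if $\int_\Omega c\,d\nu'=\bar c$ for every $\sigma$-invariant probability measure $\nu'$.
\end{thm}
Theorem~\ref{thm-Boole} is proved in Section~\ref{sec-Boole}. Taking $\nu'$ to be the point mass at a fixed point, we obtain the following.

\begin{cor}\label{cor-Boole}
The Lebesgue measure preserving map of $\T^2\times\R$ given by
\[
(\omega_1,\omega_2,x)\mapsto\Bigl(2\omega_1+\omega_2,\;\omega_1+\omega_2,\;x-\frac{2+\cos2\pi\omega_1}{x}\Bigr)
\]
is pointwise dual ergodic with $a_n=\sqrt n/\pi$, and has no Darling-Kac set.
\end{cor}

\begin{rmk}
Another counterexample is the independent random composition of $x-1/x$ and $x-2/x$, over the two-sided shift. For a hyperbolic toral automorphism, the positive functions $c$ giving counterexamples are open and dense in $C^r$ for every $r\ge0$.
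\end{rmk}

\subsection{Exact counterexamples}

The maps~\eqref{eq-Boole} have an invertible factor, and their return sequences are proportional to $n^{1/2}$. Neither feature is needed.

Let $\mathcal F$ be the space of sets $Y\subset X$ of finite positive measure, modulo null sets, with metric $\mu(Y\triangle Y')$. This is a Baire space. For $Y\in\mathcal F$, let $\varphi(y)=\inf\{n\ge1:f^ny\in Y\}$ be the first return time, and let $f^Y$ be the Kakutani tower of height $\varphi$ over the first return map $F=f^\varphi:Y\to Y$.

\begin{thm}\label{thm-generic}
Suppose that $f$ is pointwise dual ergodic.
\begin{itemize}
\item[(a)] For every $Y\in\mathcal F$, the tower $f^Y$ is a pointwise dual ergodic extension of $f$ with the same return sequence and the same natural extension. It is exact if $f$ is exact.
\item[(b)] For a residual set of $Y\in\mathcal F$, the tower $f^Y$ has no Darling-Kac set.
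\end{itemize}
\end{thm}
Theorem~\ref{thm-generic} is proved in Section~\ref{sec-generic}.

\begin{rmk}
Thus every return sequence of a pointwise dual ergodic map occurs for a counterexample, and no hypothesis on the natural extension can guarantee a Darling-Kac set. Starting from aperiodic recurrent renewal shifts, we obtain exact counterexamples with $a_n$ regularly varying of any index $\beta\in[0,1]$. The proof shows that the generic tower does not even have a set $A$ on which $S_n1_A/a_n$ is uniformly bounded away from $0$ and $\infty$ for large $n$.
\end{rmk}

\subsection{Uniform dual ergodicity up to similarity}

Two measure preserving transformations are \emph{similar} if they have a common extension~\cite[Section~3.1]{Aaronson}. By Theorem~\ref{thm-generic}, the existence of a Darling-Kac set is not invariant under similarity, whereas the asymptotic behaviour of ergodic sums is. So for applications to ergodic sums, the relevant question is whether some transformation similar to $f$ has a Darling-Kac set. Our main result answers this question positively.

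We may take $a_n$ nondecreasing. Set $\hat a(u)=(1-e^{-u})\sum_{n\ge0}a_ne^{-un}$ for $u>0$, and consider the condition
\begin{equation}\label{eq-reg}
\lim_{t\downarrow1}\;\limsup_{n\to\infty}\;a_{[tn]}/a_n=1.
\end{equation}
It holds whenever $a_n$ is regularly varying, of any index $\beta\in[0,1]$, and whenever $a_n/n$ is asymptotic to a nonincreasing sequence.

\begin{thm}\label{thm-main}
Suppose that $f$ is pointwise dual ergodic with return sequence $a_n$. There exist a conservative ergodic measure preserving transformation $g$, with transfer operator $L_g$, and a set $Z$ of finite positive measure $|Z|$, with the following properties.
\begin{itemize}
\item[(a)] The natural extension of $g$ is isomorphic to the product of the natural extension of $f$ with a Bernoulli shift. In particular, $f$ and $g$ are similar.
\item[(b)] $\hat a(u)^{-1}\sum_{j\ge0}e^{-uj}L_g^j1_Z\to|Z|$ uniformly on $Z$ as $u\to0^+$.
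\item[(c)] If~\eqref{eq-reg} holds, then $g$ is pointwise dual ergodic with return sequence $a_n$, and $Z$ is a Darling-Kac set for $g$.
\end{itemize}
\end{thm}
Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}.

\begin{rmk}
Part (b) is the form in which Darling and Kac~\cite{DarlingKac57} stated their condition, and it holds with no assumption on $a_n$. Condition~\eqref{eq-reg} is used only in the Tauberian step from (b) to (c). We do not know whether it can be dropped there, nor whether the Bernoulli factor in (a) can be avoided.
\end{rmk}

\begin{rmk}
Let $v\in L^1(X)$ with $\int v\,d\mu=|Z|$. Hopf's ratio ergodic theorem, applied on the common extension, shows that $\sum_{j<n}v\circ f^j\sim\sum_{j<n}1_Z\circ g^j$ almost everywhere. Hence, under~\eqref{eq-reg}, any first order limit theorem for ergodic sums, almost sure or in distribution, that holds for all uniformly dual ergodic maps with return sequence $a_n$ also holds for all pointwise dual ergodic maps with that return sequence.
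\end{rmk}

The proof of Theorem~\ref{thm-main} starts from the nested sets used in~\cite{AZ} to construct limited sets. We cut the sequence of returns into blocks whose lengths are known in advance. In each block, the short return times are discarded and replaced by independent ones. This gives uniformity, in the spirit of the construction of uniform sets for finite measures by Hansel and Raoult~\cite{HanselRaoult}. It also changes the elapsed time, and hence the system. We therefore repay the discrepancy by stretching or shrinking other return times by a vanishing proportion, so that the total change is a coboundary.

\vspace{1ex}
Section~\ref{sec-frame} sets up backward chains and towers. Sections~\ref{sec-Boole} and~\ref{sec-generic} contain the counterexamples. The transformation $g$ is constructed in Section~\ref{sec-main}. The main estimate for a single block is proved in Appendix~\ref{app-block}, and the Tauberian step is carried out in Appendix~\ref{app-taub}.

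\vspace{-2ex}
\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$. Statements about sets and functions are understood modulo null sets, and uniform convergence means convergence in $L^\infty$. We write $\N=\{0,1,2,\dots\}$, and a tilde denotes a natural extension.

\section{General framework}
\label{sec-frame}

We use Kac's formula, natural extensions and the ratio ergodic theorem as in~\cite{Aaronson}. Hurewicz's theorem~\cite[Theorem~2.2.1]{Aaronson} states that $S_nv/S_nw\to\int v\,d\mu/\int w\,d\mu$ a.e.\ for $v,w\in L^1$ with $w\ge0$, $\int w\,d\mu>0$. So it suffices to check~\eqref{eq-pde} for one such $w$. Every return sequence satisfies $a_n\to\infty$, $a_{n+1}\sim a_n$ and, since $\mu(X)=\infty$, $a_n=o(n)$.

\subsection{The backward chain}

Since $L$ is positive and $L1=1$, there is a Markov chain $x=x_0,x_1,x_2,\dots$ with $fx_{j+1}=x_j$ and $L^jv(x)=\E_xv(x_j)$. We call it the \emph{backward chain} of $f$. The measure $\mu$ is stationary, so from almost every starting point the chain avoids any given null set.

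Let $Y\in\mathcal F$, let $R$ be the transfer operator of the first return map $F$, and put $R_uw=R(e^{-u\varphi}w)$. If $\rho$ is the first time $j\ge1$ with $x_j\in Y$, then for $y\in Y$,
\[
\rho=\varphi(x_\rho),\qquad R_uw(y)=\E_y[e^{-u\rho}w(x_\rho)].
\]

\begin{lemma}\label{lem-DK}
Let $A$ be a Darling-Kac set. There exist $n_0\ge1$ and a positive multiple $N_0$ of $n_0$ such that for $x\in A$,
\begin{itemize}
\item[(a)] $\P_x(x_j\in A\text{ for some }1\le j\le n_0)\ge1/n_0$;
\item[(b)] $S_{N_0}1_A(x)<N_0/(2n_0)$.
\end{itemize}
Moreover, the set $A_m$ of points in $A$ whose first $m$ return times to $A$ are all at most $n_0$ satisfies $\mu(A_m)\ge n_0^{-m}\mu(A)$.
\end{lemma}

\begin{proof}
Since $a_n\to\infty$, we can choose $n_0$ with $\sum_{j=1}^{n_0}L^j1_A\ge1$ on $A$. This sum is at most $n_0$ times the probability in (a). Part (b) follows from $a_n=o(n)$. Finally, by duality for the first return map to $A$, the measure $\mu(A_m)$ is the integral over $A_{m-1}$ of the probability in (a).
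\end{proof}

\subsection{Towers}

Let $G$ be an ergodic measure preserving map of a finite measure space $(Z,\nu)$. For functions on $Z$ denoted by $\psi,\chi,w$, a subscript indicates a Birkhoff sum, so $\psi_n=\sum_{j<n}\psi\circ G^j$. Two integer valued functions are \emph{cohomologous} if they differ by $D\circ G-D$ with $D:Z\to\Z$ measurable.

For integer valued $\psi\ge1$, the tower of height $\psi$ is the set $\{(z,j):0\le j<\psi(z)\}$ with the measure $\nu\times{\rm counting}$. The tower map sends $(z,j)$ to $(z,j+1)$ if $j+1<\psi(z)$, and to $(Gz,0)$ otherwise. It is conservative and ergodic, and its natural extension is the tower of height $\psi$ over $\tilde G$. We identify $Z$ with $Z\times\{0\}$. The backward chain descends each column deterministically, so the transfer operator $\hat L$ of the tower satisfies
\begin{equation}\label{eq-descend}
\hat L^nv(z,j)=\hat L^{n-j}v(z,0)\qquad\text{for }n\ge j.
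\end{equation}
Let $z_0,z_1,\dots$ be the backward chain of $G$, and note that $\psi_i(z_i)=\psi(z_1)+\dots+\psi(z_i)$. For any $\psi:Z\to\N$, define
\[
H^\psi_u(z)=\E_z\sum_{i\ge0}e^{-u\psi_i(z_i)}.
\]
When $\psi\ge1$, we have
\begin{equation}\label{eq-H}
\sum_{j\ge0}e^{-uj}\hat L^j1_Z=H^\psi_u\quad\text{on }Z.
\end{equation}

If $G$ is invertible, we also allow heights $\psi\ge0$ that are not identically zero. In this case the tower is formed over the first return map to $\{\psi>0\}$. The following fact is standard.

\begin{lemma}\label{lem-cohom}
If $G$ is invertible, then cohomologous heights give isomorphic towers.
\end{lemma}

\begin{proof}
The tower is a fundamental domain for the map $(z,j)\mapsto(Gz,j-\psi(z))$ of $Z\times\Z$, and the tower map is induced by $(z,j)\mapsto(z,j+1)$. If $\psi=\psi'+D\circ G-D$, then $(z,j)\mapsto(z,j+D(z))$ identifies the two quotients.
\end{proof}

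\section{Random Boole maps}
\label{sec-Boole}

In this section we prove Theorem~\ref{thm-Boole}. The backward chain moves from $(\omega,x)$ to $(\sigma^{-1}\omega,y)$, where $y$ is one of the two roots of $y-c/y=x$ with $c=c(\sigma^{-1}\omega)$. The root $y$ is chosen with probability $y^2/(y^2+c)$.

Put $C_n=\sum_{j=1}^nc\circ\sigma^{-j}$ and $t_0=\sqrt{\max c}$. For $\Im z>0$, let $p_z(x)=\pi^{-1}\Im (x-z)^{-1}$, regarded also as a function on $\Omega\times\R$. As in~\cite{Aaronson78}, we use the fact that the transfer operator of $x\mapsto x-c/x$ sends $p_z$ to $p_{z-c/z}$. Thus $L^np_z(\omega,x)=p_{z_n(\omega)}(x)$, where $z_n(\omega)$ is obtained from $z$ by applying the Boole maps with parameters $c(\sigma^{-n}\omega),\dots,c(\sigma^{-1}\omega)$, in this order.

\begin{prop}\label{prop-Poisson}
Let $\Im z\ge t_0$ and $K>0$. Then $z_n\sim i\sqrt{2C_n}$ uniformly on $\Omega$, and
\begin{equation}\label{eq-Poisson}
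L^np_z\sim\frac{1}{\pi\sqrt{2C_n}}\quad\text{uniformly on }\Omega\times[-K,K].
\end{equation}
\end{prop}

\begin{proof}
If $\zeta'=\zeta-c/\zeta$, then $\Im\zeta'\ge\Im\zeta$ and $\zeta'^2=\zeta^2-2c+c^2/\zeta^2$. For $\Im\zeta\ge t_0$, the last term has modulus at most $c$, so $\Re\zeta'^2\le\Re\zeta^2-\min c$. Hence after $j$ steps the last term is $O(1/j)$, and $z_n^2=-2C_n+O(\log n)$. Both claims follow because $C_n\ge n\min c$.
\end{proof}

\begin{prop}\label{prop-location}
Suppose that $A$ is a Darling-Kac set for~\eqref{eq-Boole}. Let $\Omega_A$ be the set of $\omega$ whose fibre meets $A$ in positive measure. Then $A\subset\Omega\times[-K,K]$ for some $K$, and $\bigcup_{j=0}^{n_0-1}\sigma^j\Omega_A=\Omega$.
\end{prop}

\begin{proof}
Take $n_0,N_0$ from Lemma~\ref{lem-DK}, and choose $K$ with $K^2>2n_0N_0\max c$. If $|x|>K$, then one of the two roots has $|y|>|x|$, and it is chosen with probability at least $1-K^{-2}\max c$. The chain makes this choice $N_0$ times in a row with probability greater than $1-1/(2n_0)$. Call this the outer path.

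Suppose that $(\omega,x)\in A$ and $|x|>K$. By Lemma~\ref{lem-DK}(a), the outer path itself must return to $A$ within $n_0$ steps. The same applies at the point of return. So the outer path visits $A$ at least $N_0/n_0$ times in $N_0$ steps, and $S_{N_0}1_A(\omega,x)\ge N_0/(2n_0)$. This contradicts Lemma~\ref{lem-DK}(b).

Lemma~\ref{lem-DK}(a) also gives $\Omega_A\subset\bigcup_{j=1}^{n_0}\sigma^j\Omega_A$. Hence $\Omega'=\bigcup_{j=0}^{n_0-1}\sigma^j\Omega_A$ satisfies $\Omega'\subset\sigma\Omega'$, and $\Omega'=\Omega$ by ergodicity.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-Boole}}
Let $v=p_{it_0}$. By~\eqref{eq-Poisson}, $\sum_nL^nv=\infty$, so $f$ is conservative. Let $B$ be an invariant set, with fibres $B_\omega$. Then
\[
\int_{B_\omega}p_z\,dx=\int_{B_{\sigma^n\omega}}p_{z_n(\sigma^n\omega)}\,dx .
\]
If $\Im z,\Im z'\ge t_0$, then $\|p_{z_n}-p_{z'_n}\|_{L^1(\R)}\to0$ uniformly on $\Omega$, by Proposition~\ref{prop-Poisson} and scaling. So the harmonic function $z\mapsto\int_{B_\omega}p_z\,dx$ is constant, and $B_\omega$ is null or conull. Since $\sigma$ is ergodic, so is $f$. By Birkhoff's theorem and~\eqref{eq-Poisson}, $S_nv\sim\pi^{-1}\sqrt{2n/\bar c}$ almost everywhere. This proves the first statement.

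Suppose that all invariant measures give $c$ the same mean. Then $C_n/n\to\bar c$ uniformly, so $a_n^{-1}S_np_{it}\to1$ uniformly on $A=\Omega\times[-1,1]$ for each $t\ge t_0$. The functions $p_{it}/v$, $t\ge t_0$, have the same span as the functions $1$ and $(x^2+t^2)^{-1}$, $t>t_0$. The uniform closure of this span is an algebra, by partial fractions. By the Stone-Weierstrass theorem, it consists of all even continuous functions on $\R\cup\{\infty\}$. Hence $1_{[-1,1]}$ lies between two linear combinations of the $p_{it}$ whose integrals are arbitrarily close. Since $L$ is positive, $A$ is a Darling-Kac set.

Now suppose that the means are not all equal. Then there are two ergodic measures with means $c_+>c_-$, and hence points $\omega^\pm$ with $C_n(\omega^\pm)/n\to c_\pm$. Assume that $A$ is a Darling-Kac set. Define
\[
\gamma(t)=c_+t\ \text{ for }t\in[0,1],\qquad\gamma(t)=c_++c_-(t-1)\ \text{ for }t\in[1,2].
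\]
By specification, we can shadow $n$ steps of the backward orbit of $\omega^+$ followed by $n$ steps of the backward orbit of $\omega^-$. This gives nonempty open sets $O_n\subset\Omega$ such that
\begin{equation}\label{eq-profile}
\max_{k\le2n}|C_k(\omega)-n\gamma(k/n)|=o(n)
\end{equation}
uniformly in $\omega\in O_n$. We have $\nu(O_n)>0$, and $C_k\circ\sigma^{-j}=C_k+O(1)$ for $0\le j<n_0$. So by Proposition~\ref{prop-location}, for each $n$ we can choose a typical point ${\bf x}=(\omega,x)\in A$ in such a way that~\eqref{eq-profile} holds.

Start the backward chain at ${\bf x}$, and let $\rho$ be the first time $j>n$ with ${\bf x}_j\in A$. The strong Markov property gives
\begin{align}
(S_{2n}1_A-S_n1_A)({\bf x})&=\E_{\bf x}\bigl[1_{\{\rho\le2n\}}S_{2n-\rho}1_A({\bf x}_\rho)\bigr],\label{eq-one}\\
(S_{2n}v-S_nv)({\bf x})&\ge\E_{\bf x}\bigl[1_{\{\rho\le2n\}}S_{2n-\rho}v({\bf x}_\rho)\bigr].\label{eq-two}
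\end{align}
Since $A$ is a Darling-Kac set, $S_m1_A=\mu(A)a_m+o(\sqrt n)$ uniformly on $A$ and in $m\le2n$. Hence~\eqref{eq-one} yields
\[
\E_{\bf x}\sqrt{(2n-\rho)^+}=(\sqrt2-1)\sqrt n+o(\sqrt n).
\]
Both ${\bf x}$ and ${\bf x}_\rho$ lie in $\Omega\times[-K,K]$. By~\eqref{eq-profile}, $C_k(\sigma^{-\rho}\omega)=c_-k+o(n)$ for $k\le2n-\rho$. We now sum~\eqref{eq-Poisson}, using $C_k\ge k\min c$ for the terms with $k/n$ small, and obtain
\begin{align*}
\pi\sqrt2\,S_{2n-\rho}v({\bf x}_\rho)&=2\sqrt{(2n-\rho)/c_-}+o(\sqrt n),\\
\pi\sqrt2\,(S_{2n}v-S_nv)({\bf x})&=\sqrt n\int_1^2\gamma(t)^{-1/2}\,dt+o(\sqrt n).
\end{align*}
Substituting into~\eqref{eq-two} and letting $n\to\infty$,
\[
\int_1^2\gamma(t)^{-1/2}\,dt\ge\frac{2(\sqrt2-1)}{\sqrt{c_-}}=\int_1^2(c_-t)^{-1/2}\,dt.
\]
This is impossible, because $\gamma(t)=c_-t+c_+-c_->c_-t$ on $[1,2]$.
\end{pfof}

\section{Towers over generic sets}
\label{sec-generic}

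In this section we prove Theorem~\ref{thm-generic}. For $Y\in\mathcal F$, the map $\Pi(y,j)=f^jy$ exhibits $f$ as a factor of $f^Y$, by Kac's formula. Moreover $\Pi^{-1}Y$ is the base of the tower. For $N,m\ge1$, let
\[
D_{N,m}(Y)=\bigcap_{i=0}^{m-1}\;\bigcup_{k=0}^{N-1}f^{-(i+k)}Y .
\]
These are the points whose orbit meets $Y$ in each of the first $m$ time windows of length $N$. Define
\[
\mathcal F_N=\{Y\in\mathcal F:\mu(D_{N,m}(Y))\ge N^{-m}\text{ for all }m\ge1\}.
\]

\begin{prop}\label{prop-nec}
If $f^Y$ has a Darling-Kac set, then $Y\in\mathcal F_N$ for some $N$.
\end{prop}

\begin{proof}
Let $A$ be such a set, and apply Lemma~\ref{lem-DK} to $f^Y$. From a point $(y,j)\in A$ with $j\ge N_0$, the backward chain is deterministic for $N_0$ steps. By Lemma~\ref{lem-DK}(a), it visits $A$ at least $N_0/n_0$ times during these steps, contradicting Lemma~\ref{lem-DK}(b). So $A$ lies below level $N_0$.

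Put $N_1=N_0+n_0$. The forward orbit of a point in $A_{m+N_1}$ stays below level $N_1$ up to time $m+N_1$. It therefore meets the base in each of the first $m$ windows of length $N_1$. That is, $A_{m+N_1}\subset\Pi^{-1}D_{N_1,m}(Y)$, and so $\mu(D_{N_1,m}(Y))\ge Cn_0^{-m}$ with $C>0$ independent of $m$. Since $D_{N,m}(Y)$ increases with $N$, it follows that $Y\in\mathcal F_N$ for large $N$.
\end{proof}

\begin{prop}\label{prop-nowhere}
Each $\mathcal F_N$ is closed and has empty interior.
\end{prop}

\begin{proof}
The set is closed because $Y\mapsto\mu(D_{N,m}(Y))$ is continuous. Fix $Y\in\mathcal F$. Almost every orbit leaves the finite measure set $\bigcup_{k<N}f^{-k}Y$, so $\mu(D_{N,m}(Y))\to0$ as $m\to\infty$. Hence $Y^*=Y\setminus D_{N,m}(Y)$ is arbitrarily close to $Y$ for large $m$.

If $x\in D_{N,m+N}(Y^*)$, then $f^kx\in Y^*$ for some $k<N$. Also $f^kx\in D_{N,m}(Y^*)\subset D_{N,m}(Y)$, contrary to the definition of $Y^*$. So $D_{N,m+N}(Y^*)$ is empty, and $Y^*\notin\mathcal F_N$.
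\end{proof}

\begin{pfof}{Theorem~\ref{thm-generic}}
Part (b) follows from Propositions~\ref{prop-nec} and~\ref{prop-nowhere}.

For part (a), note that $\Pi^{-1}B=B\times\{0\}$ for $B\subset Y$. By duality, $\hat L^n1_Y=L^n1_Y$ on the base. Together with~\eqref{eq-descend}, this shows that $f^Y$ is pointwise dual ergodic with return sequence $a_n$.

Realise $\tilde f$ on backward orbits $(x_0,x_1,\dots)$, and let $j\ge0$ be least with $x_j\in Y$. Then $(x_0,x_1,\dots)\mapsto(x_j,j)$ is a factor map from $\tilde f$ to $f^Y$ whose composition with $\Pi$ is $x_0$. Hence $\tilde f$ is also the natural extension of $f^Y$.

Finally, let $B$ be a tail set for $f^Y$, say $B=(f^Y)^{-k}B_k$ for every $k$. Given $n$ and a point $w$ of the tower, let $k\ge n$ be least with $f^k\Pi w\in Y$. Then $1_B(w)=1_{B_k}(f^k\Pi w,0)$, which is a measurable function of $f^n\Pi w$. So $B$ is the lift of a tail set for $f$, and $f^Y$ is exact if $f$ is.
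\end{pfof}

\section{Construction of Darling-Kac sets}
\label{sec-main}

In this section we prove Theorem~\ref{thm-main}. We will choose a set $Y\in\mathcal F$ and rescale $\mu$, and correspondingly $a_n$, so that $\mu(Y)=1$. Define
\[
\Phi(u)=\int_Y(1-e^{-u\varphi})\,d\mu,\qquad\Lambda(t)=\Phi(1/t)^{-1},\qquad\Lambda(0)=1.
\]
The function $\Phi$ is concave and increases from $0$ to $1$. Since $\varphi\ge1$ and $\int_Y\varphi\,d\mu=\infty$,
\begin{equation}\label{eq-Phi}
\Phi(tu)\le\max\{1,t\}\,\Phi(u),\qquad\Phi(u)\ge1-e^{-u},\qquad\lim_{u\to0^+}u/\Phi(u)=0.
\end{equation}
In particular, $\Lambda$ is increasing, $\Lambda(kt)\le k\Lambda(t)$ for $k\ge1$, and
\begin{equation}\label{eq-Lambda}
\Lambda(t)\le(1+st)/\Phi(s)\qquad\text{for all }s>0,\ t\ge0.
\end{equation}
Let $G$ be an ergodic probability preserving map of $(Z,\nu)$. We call $\chi:Z\to\N$ \emph{$\Phi$-uniform} if $\Phi(u)H^\chi_u\to1$ uniformly on $Z$ as $u\to0^+$. The theorem rests on the next two propositions.

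\begin{prop}\label{prop-model}
Suppose that $f$ is pointwise dual ergodic. There exist a set $Y$ with $\Phi(u)\hat a(u)\to1$ as $u\to0^+$, an ergodic probability preserving map $G$ of a space $(Z,\nu)$, and functions $\tau^*,\chi:Z\to\N$ and $\Delta:Z\to\Z$, such that
\begin{itemize}
\item[(a)] the tower of height $\tau^*$ over $\tilde G$ is isomorphic to the product of $\tilde f$ with a Bernoulli shift;
\item[(b)] $\chi$ is $\Phi$-uniform;
\item[(c)] $\tau^*$ is cohomologous to $1+\chi+\Delta$, and $\int_Z\Lambda(|\Delta|)\,d\nu<\infty$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop-repay}
Suppose that $\chi$ is $\Phi$-uniform and that $\Delta:Z\to\Z$ satisfies $\int_Z\Lambda(|\Delta|)\,d\nu<\infty$. Then $1+\chi+\Delta$ is cohomologous to a $\Phi$-uniform function $\psi\ge1$.
\end{prop}

\begin{pfof}{Theorem~\ref{thm-main}}
Apply the two propositions, and let $g$ be the tower of height $\psi$ over $G$. Since $\psi$ is cohomologous to $\tau^*$, part (a) follows from Lemma~\ref{lem-cohom} and Proposition~\ref{prop-model}(a). Part (b) follows from~\eqref{eq-H}, since $\psi$ is $\Phi$-uniform and $\Phi\hat a\to1$. Under~\eqref{eq-reg}, Lemma~\ref{lem-taub} gives $a_n^{-1}\sum_{j\le n}L_g^j1_Z\to1$ uniformly on $Z$. By~\eqref{eq-descend}, the convergence holds almost everywhere on the tower. This proves (c).
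\end{pfof}

Proposition~\ref{prop-model} is proved in Subsections~\ref{sub-Y}--\ref{sub-chi}, and Proposition~\ref{prop-repay} in Subsection~\ref{sub-repay}.

\subsection{The first return set}
\label{sub-Y}

The set $Y$ below is the limited set of~\cite[Proposition~3.1]{AZ}. What we need from it is an approximate eigenfunction for $R_u$, with an error dominated by a single integrable function.

\begin{lemma}\label{lem-Y}
The set $Y$ can be chosen so that $\Phi(u)\hat a(u)\to1$ and the following holds. There exist $W\ge0$ with $\int_YW\,d\mu\le\frac14$, functions $h_u\in L^\infty(Y)$, and a nondecreasing function $\epsilon(u)$ with $\epsilon(0^+)=0$, such that for all $u>0$,
\begin{equation}\label{eq-h}
|h_u-1|\le\epsilon(u),\qquad\Phi(u)\le h_u-R_uh_u\le\Phi(u)\bigl(1+\epsilon(u)W\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Start with any $E_1\in\mathcal F$. By Egorov's theorem, choose recursively $E_{k+1}\subset E_k$ such that $\mu(E_k\setminus E_{k+1})\le4^{-k}\mu(E_1)$ and $a_n^{-1}S_n1_{E_k}\to\mu(E_k)$ uniformly on $E_{k+1}$. Let $Y=\bigcap_kE_k$, and rescale so that $\mu(Y)=1$. Then $\mu(E_1)\le\frac32$ and $\mu(E_k\setminus Y)\le2\cdot4^{-k}$.

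By Abel summation, $\hat a(u)^{-1}\sum_je^{-uj}L^j1_{E_k}\to\mu(E_k)$ uniformly on $Y$, for each $k$. Hence, if $k(u)\to\infty$ slowly enough as $u\to0^+$, the functions $U_u=\sum_je^{-uj}L^j1_{E_{k(u)}}$ satisfy $U_u/\hat a(u)\to1$ uniformly on $Y$. Decomposing at the first return $\rho$ of the backward chain to $Y$, we obtain
\[
1\le U_u-R_uU_u\le1+W_{k(u)}\quad\text{on }Y,\qquad\text{where }W_k(y)=\E_y\sum_{0<j<\rho}1_{E_k}(x_j).
\]
By Kac's formula, $\int_YW_k\,d\mu=\mu(E_k\setminus Y)$. Integrating over $Y$ gives $\int_Y(1-e^{-u\varphi})U_u\,d\mu\to1$, and so $\Phi(u)\hat a(u)\to1$. Now take
\[
h_u=\Phi(u)U_u,\qquad W=\sum_{k\ge1}2^{k-3}W_k,\qquad\epsilon(u)=\sup_{t\le u}\max\{|h_t-1|_\infty,\,2^{3-k(t)}\}.
\]
The supremum is finite because $h_t\le(1-e^{-t})^{-1}$.
\end{proof}

\subsection{Blocks of predictable length}
\label{sub-blocks}

If the averages $m^{-1}\sum_{i<m}R^iW$ were uniformly bounded, we could work directly with $Y$. In general we must wait for them to become small. Define
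\[
M(y)=\min\Bigl\{m\ge1:\sum_{i<m}R^iW(y)\le m\Bigr\}.
\]
This is finite almost everywhere, by Hurewicz's theorem. We want to cut backward orbits of $F$ into blocks in such a way that a block starting at $y$ has length $M(y)$. It is not obvious that this can be done in a stationary way, since $M$ need not be integrable.

\begin{lemma}\label{lem-B}
There is a set $B\subset Y$ of positive measure such that the first return time of $F$ to $B$ equals $M\circ F_B$, where $F_B:B\to B$ is the first return map.
\end{lemma}

\begin{proof}
Given $y\in Y$ and $n\ge0$, consider the walk on the integers that starts at $n$ and jumps from $i\ge0$ to $i-M(F^iy)$. Let $b_n(y)=1$ if it visits $0$, and $b_n(y)=0$ otherwise. The walk visits $i\in[0,n]$ if and only if $b_{n-i}(F^iy)=1$, and it jumps below $0$ exactly once. Therefore
\begin{equation}\label{eq-walk}
b_n=\sum_{m=1}^n(b_{n-m}1_{\{M=m\}})\circ F^m\quad(n\ge1),\qquad\sum_{i=0}^n(b_{n-i}1_{\{M>i\}})\circ F^i=1.
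\end{equation}
Multiply the second identity by $1-W$, integrate, and sum over $n<N$. This gives
\[
\tfrac34N\le\sum_{k<N}\int_Yb_k\sum_{i<\min\{M,N-k\}}R^i(1-W)\,d\mu\le\sum_{k<N}\int_Yb_k\,d\mu.
\]
Here we used that $\sum_{i<m}R^iW\ge m-1$ for $1\le m\le M$, by minimality of $M$.

Let $b$ be a weak$^*$ limit point in $L^\infty(Y)$ of $N^{-1}\sum_{n<N}b_n$. Then $0\le b\le1$ and $\int b\,d\mu\ge\frac34$. Passing to the limit in finite partial sums of~\eqref{eq-walk},
\begin{equation}\label{eq-limit}
\sum_{m\ge1}(b1_{\{M=m\}})\circ F^m\le b,\qquad\sum_{i\ge0}(b1_{\{M>i\}})\circ F^i\le1.
\end{equation}
The set $B=\{b>\frac12\}$ has positive measure. By the first inequality, the sets $B_m=F^{-m}(B\cap\{M=m\})$ are disjoint and contained in $B$. Their measures add up to $\mu(B)$, so they partition $B$. By the second inequality, $B$ is disjoint from $F^{-i}(B\cap\{M>i\})$ for every $i\ge1$. If $y\in B_m$ and $0<j<m$, then $F^jy$ lies in the latter set with $i=m-j$, so $F^jy\notin B$. Hence the return time equals $m$ on $B_m$.
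\end{proof}

By Kac's formula, $\int_BM\,d\mu=1$. Let $\tau$ be the first return time of $f$ to $B$. For $y\in B$, write $y'$ for the next state of the backward chain of $F_B$. By Lemma~\ref{lem-B}, one step of this chain consists of exactly $M=M(y)$ steps of the backward chain of $F$. Writing $\tau=\tau(y')$ inside expectations, we therefore have $\E_y[e^{-u\tau}w(y')]=R_u^Mw(y)$. Set $q_y(u)=\E_y(1-e^{-u\tau})$.

\begin{lemma}\label{lem-q}
Let $y\in B$ and $u>0$, and put $\kappa=M(y)\Phi(u)$. Then
\begin{gather}
\kappa(1-q_y(u))\le h_u(y)-\E_y[e^{-u\tau}h_u(y')]\le\kappa(1+\epsilon(u)),\label{eq-block}\\
|q_y(u)-\kappa|\le\kappa^2+5\epsilon(u).\label{eq-q}
\end{gather}
\end{lemma}

\begin{proof}
The middle term in~\eqref{eq-block} equals $\sum_{i<M}R_u^i(h_u-R_uh_u)(y)$. Apply~\eqref{eq-h}, using $R_u^i1\ge R_u^M1$ for the lower bound and $\sum_{i<M}R^iW\le M$ for the upper bound.

Estimate~\eqref{eq-q} is trivial if $\kappa\ge1$. Otherwise, note that the middle term in~\eqref{eq-block} differs from $q=q_y(u)$ by at most $2\epsilon$. Hence $q\le\kappa+3\epsilon$, and $q\ge\kappa-\kappa q-2\epsilon\ge\kappa-\kappa^2-5\epsilon$.
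\end{proof}

\subsection{Resampling the short return times}
\label{sub-chi}

Since $M$ is integrable on $B$ and $\epsilon(0^+)=0$, we can choose $\delta_m\in(0,\frac12]$ tending to zero so slowly that
\begin{equation}\label{eq-delta}
\int_B\frac{M}{\delta_M}\,d\mu<\infty,\qquad\sup\{\epsilon(u):m\Phi(u)\le1\}\le\delta_m^2\quad\text{for large }m.
\end{equation}
Define $s_m>0$ by $m\Phi(s_m)=\delta_m$. By~\eqref{eq-Phi}, $s_m\le\log2$. In a block of length $m$, times well below $1/s_m$ will be resampled and times well above $1/s_m$ will be kept.

Let $(\Sigma,\theta)$ be the one-sided Bernoulli shift whose symbols are triples $(\xi,\zeta,\zeta')$ of independent random variables. Here $\xi$ has the law of $\varphi$ under $\mu|_Y$, and $\zeta,\zeta'$ are exponential with mean $1$. Let $G:Z\to Z$ be the product of $\theta$ with the tower of height $M$ over $F_B$. Then $G$ is ergodic and preserves a probability measure $\nu$.

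Write points of $Z$ as $z=(y,k,\omega)$ with $0\le k<M(y)$, and let $Z_{\rm top}=\{k=M(y)-1\}$. Put $s(z)=s_{M(y)}$ and $\tau^*(z)=\tau(y)1_{Z_{\rm top}}(z)$. With $(\xi,\zeta,\zeta')$ denoting the first symbol of $\omega$, define
\[
\chi=\xi\,1_{\{\zeta>\xi\,(s\circ G)\}}+\tau^*\,1_{\{\zeta'\le\tau^*(s\circ G)\}}.
\]

In terms of the backward chain, this means the following. Start at a point of $Z_{\rm top}$ over $y$, and write $M=M(y)$ and $s=s_M$. The chain returns to $Z_{\rm top}$ after exactly $M$ steps, at a point over $y'$. The values of $\chi$ along the way are
\[
\xi'_1,\ \dots,\ \xi'_{M-1},\ \xi'_M+\tau'.
\]
The $\xi'_i$ are independent of each other and of $(y',\tau')$. Each is a copy of $\xi$ that is kept with probability $e^{-s\xi}$ and otherwise replaced by $0$. Similarly, $\tau'$ equals $\tau=\tau(y')$ with probability $1-e^{-s\tau}$, and equals $0$ otherwise. Set
\[
\alpha=\alpha(y,u)=1-\E e^{-u\xi'_1}=\Phi(u+s)-\Phi(s).
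\]
The following estimate is proved in Appendix~\ref{app-block}.

\begin{lemma}\label{lem-key}
As $u\to0^+$, uniformly in $y\in B$ and $1\le m\le M=M(y)$,
\begin{gather}
h_u(y)-(1-\alpha)^M\,\E_y[e^{-u\tau'}h_u(y')]=(1+o(1))\,\Phi(u)\sum_{i<M}(1-\alpha)^i,\label{eq-key1}\\
\Phi(u)\sum_{i<m}(1-\alpha)^i+(1-\alpha)^m\,\E_ye^{-u\tau'}=1+o(1).\label{eq-key2}
\end{gather}
\end{lemma}

\begin{pfof}{Proposition~\ref{prop-model}}
(a) Identify $Z_{\rm top}$ with $B\times\Sigma$. The tower in question has height $\tau(y)$ over the map $(y,\omega)\mapsto(\tilde F_By,\tilde\theta^{r(y)}\omega)$, where $r=M\circ F_B$. The product $\tilde f\times\tilde\theta$ has the same description with $r=\tau$.

For any $r\ge1$, this skew product is isomorphic to $\tilde F_B\times\tilde\theta$ by a map that preserves the coordinate $y$. Indeed, cut $\omega$ into consecutive words of lengths $r(\tilde F_B^iy)$, $i\in\Z$, and recode each word as one symbol. This is possible because the alphabet is a standard nonatomic probability space, and so is isomorphic to each of its powers. Hence the two towers are isomorphic.

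(b) Define a positive operator and a function on $B$ by
\[
\mathcal R_uw(y)=(1-\alpha)^M\E_y[e^{-u\tau'}w(y')],\qquad n_u(y)=\sum_{i<M}(1-\alpha)^i\ge1.
\]
On $Z_{\rm top}$, the function $H^\chi_u$ depends only on $y$ and equals $H_u=\sum_{j\ge0}\mathcal R_u^jn_u$. For small $u$, estimate~\eqref{eq-key1} gives $\mathcal R_uh_u\le h_u-\frac12\Phi(u)\le(1-\frac14\Phi(u))h_u$. So $\mathcal R_u^jh_u\to0$ as $j\to\infty$. Using~\eqref{eq-key1} again,
\[
h_u=\sum_{j\ge0}\mathcal R_u^j(h_u-\mathcal R_uh_u)=(1+o(1))\Phi(u)H_u
\]
uniformly on $B$. Thus $\Phi(u)H_u\to1$ uniformly. At a general point $z=(y,m-1,\omega)$,
\[
H^\chi_u(z)=\sum_{i<m}(1-\alpha)^i+(1-\alpha)^m\E_y[e^{-u\tau'}H_u(y')].
\]
Now~\eqref{eq-key2} shows that $\chi$ is $\Phi$-uniform.

(c) Let $\Delta=0$ off $Z_{\rm top}$. For $z\in Z_{\rm top}$, let $\Delta(z)$ be the sum of $\tau^*-1-\chi$ along the forward orbit of $z$, up to but excluding the first return to $Z_{\rm top}$. Then $\tau^*-1-\chi-\Delta$ sums to zero over every such excursion. It therefore equals $D-D\circ G$, where $D$ is its sum before the first entrance to $Z_{\rm top}$.

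Consider the block that the backward chain traverses from $y$. At its endpoint, $\Delta=\tau-\tau'-M-\sum_{i\le M}\xi'_i$. Using $te^{-t}\le1-e^{-t}$ and $s\le2\Phi(s)$, we have
\[
s\,\E_y(\tau-\tau')=\E_y[s\tau e^{-s\tau}]\le1,\qquad sM\le2\delta_M\le1,\qquad sM\,\E\xi'_1\le M\Phi(s)\le1.
\]
By~\eqref{eq-Lambda}, $\E_y\Lambda(|\Delta|)\le4/\Phi(s)=4M/\delta_M$. This is integrable over $B$ by~\eqref{eq-delta}.
\end{pfof}

\subsection{Repaying the discrepancy}
\label{sub-repay}

Throughout this subsection, $\chi$ is $\Phi$-uniform. Then $\int\chi\,d\nu=\infty$. Otherwise Jensen's inequality would give $\int H^\chi_u\,d\nu\ge(u\int\chi\,d\nu)^{-1}$, contradicting~\eqref{eq-Phi}. Hence $\chi_n/n\to\infty$ almost everywhere.

For independent sequences, the next lemma is one direction of a criterion of Erickson~\cite{Erickson73}. We make no independence assumption. The proof uses the queue of Loynes~\cite{Loynes}.

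\begin{lemma}\label{lem-ratio}
If $w:Z\to\N$ and $\int_Z\Lambda(w)\,d\nu<\infty$, then $w_n/\chi_n\to0$ almost everywhere.
\end{lemma}

\begin{proof}
For $t\in\N$, let $V(z,t)=\E_z\#\{i\ge0:\chi_i(z_i)<t\}$ and $\bar V(t)=|V(\cdot,t)|_\infty$. We have $\bar V(0)=0$. Also $V(z,t)\le eH^\chi_{1/t}(z)$ for $t\ge1$, so $\bar V\ll\Lambda$. The Markov property and the strong Markov property give
\begin{equation}\label{eq-V}
V(z,t)=1_{\{t>0\}}+\E_zV\bigl(z_1,(t-\chi(z_1))^+\bigr),\qquad V(z,t+t')\le V(z,t)+\bar V(t').
\end{equation}
Fix $k\ge1$. Choose $K$ so large that $w'=kw1_{\{w>K\}}$ satisfies $\int\bar V(w')\,d\nu\le\frac12$. Run the backward chain with $z_0$ distributed according to $\nu$, and define
\[
Q_0=0,\qquad Q_i=(Q_{i-1}-\chi(z_i))^++w'(z_i).
\]
By~\eqref{eq-V},
\[
\E V(z_i,Q_i)\le\E V(z_{i-1},Q_{i-1})-\P(Q_{i-1}>0)+\tfrac12 .
\]
Summing, we find that $\sum_{i<N}\P(Q_i>0)\le N/2$ for all $N$.

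On the other hand, $Q_i=\max_{1\le n\le i}(w'_n-\chi_{n-1})(z_i)$ by induction. So $\P(Q_i>0)$ increases to $\nu(\sup_n(w'_n-\chi_{n-1})>0)$, and this limit is at most $\frac12$. Hence there is a set of positive measure on which $kw_n\le kKn+\chi_n$ for all $n$. On that set, $\limsup w_n/\chi_n\le1/k$. The $\limsup$ is invariant, so the same bound holds almost everywhere. Finally, $k$ is arbitrary.
\end{proof}

\begin{cor}\label{cor-queue}
Let $w$ be as in Lemma~\ref{lem-ratio}. There is a function $r$ with $0\le r(t)\le t/2$, and $r(t)=o(t)$ as $t\to\infty$, such that $w$ is cohomologous to a function $w^*:Z\to\N$ with $w^*\le r\circ\chi$.
\end{cor}

\begin{proof}
We have $(w_n+n)/\chi_n\to0$ almost everywhere. Choose $t_k\uparrow\infty$ such that, outside a set of measure $2^{-k}$, we have $w_n+n\le2^{-k-1}\chi_n$ for all $n$ with $\chi_n\ge t_k$. Define
\[
r(t)=\sum_{k\ge2}2^{-k}\min\{t,t_k\}.
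\]
This function has the stated bounds and is subadditive. Also $r(t)\ge2^{-k-1}t$ for $t\le t_{k+1}$. By the Borel-Cantelli lemma, almost everywhere and for all large $n$,
\[
w_n+n\le r(\chi_n)\le\sum_{j<n}r\circ\chi\circ G^j .
\]
Let $\bar\chi$ be the integer part of $r\circ\chi$. Then $w_n\le\bar\chi_n$ for large $n$, so $D=\sup_{n\ge0}(w_n-\bar\chi_n)$ is finite almost everywhere. It satisfies $D=(D\circ G+w-\bar\chi)^+$. Hence
\[
w^*=w+D\circ G-D=\min\{w+D\circ G,\,\bar\chi\}
\]
lies between $0$ and $r\circ\chi$.
\end{proof}

\begin{pfof}{Proposition~\ref{prop-repay}}
Apply Corollary~\ref{cor-queue} to the positive and negative parts $\Delta^\pm$, and set $\psi=1+\chi+(\Delta^+)^*-(\Delta^-)^*$. Then $\psi$ is cohomologous to $1+\chi+\Delta$, and $\psi\ge1+\chi/2$. Moreover, for each $\eta\in(0,\frac12)$ there is a constant $K$ such that
\begin{equation}\label{eq-sandwich}
(1-\eta)\chi-K\le\psi\le(1+\eta)\chi+K.
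\end{equation}
Fix $J\ge1$ and let $N=\lceil J/\Phi(u)\rceil$. For small $u$ and all $t\ge u/2$, we have $H^\chi_t\le4/\Phi(u)$. The terms of the series $H^\chi_t$ decrease, so $\E_ze^{-t\chi_N(z_N)}\le4/J$. By the Markov property,
\[
\E_z\sum_{i\ge N}e^{-t\chi_i(z_i)}\le\frac{16}{J\,\Phi(u)}.
\]
This bounds the terms with $i\ge N$ in $H^\chi_{(1\pm\eta)u}$. Since $\psi\ge\chi/2$, it also bounds those in $H^\psi_u$. For the terms with $i<N$, we use~\eqref{eq-sandwich}, noting that $uKN\to0$ by~\eqref{eq-Phi}. Altogether, uniformly on $Z$,
\[
\frac1{1+\eta}-\frac{16}J-o(1)\le\Phi(u)H^\psi_u\le\frac1{1-\eta}+\frac{16}J+o(1).
\]
Since $\eta$ and $J$ are arbitrary, $\psi$ is $\Phi$-uniform.
\end{pfof}

\appendix

\section{Proof of Lemma~\ref{lem-key}}
\label{app-block}

It suffices to consider sequences $u\to0^+$, $y\in B$ and $m\le M(y)$, and to verify~\eqref{eq-key1} and~\eqref{eq-key2} along a subsequence. Write $M=M(y)$, $s=s_M$, $\delta=\delta_M=M\Phi(s)$, $\kappa=M\Phi(u)$ and $q=q_y$. We may suppose that $M$ is either constant or tends to infinity, and that $\Phi(s)/\Phi(u)$ either tends to zero or is bounded below.

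Let $d(t)=q(t)-M\Phi(t)$. By~\eqref{eq-q} and~\eqref{eq-delta}, for large $M$,
\begin{equation}\label{eq-d}
|d(t)|\le(M\Phi(t))^2+5\delta^2\qquad\text{whenever }M\Phi(t)\le1.
\end{equation}
By continuity in $t$, this holds for all such $t$ outside a single null set of $y$. Also, $\Phi(u)-\Phi(s)\le\alpha\le\Phi(u)$, since $\Phi$ is increasing and subadditive.

\vspace{1ex}
\noindent{\em Case (i): $\Phi(s)/\Phi(u)\to0$.} Here $M\to\infty$, $\alpha\sim\Phi(u)$ and $\delta=o(\min\{1,\kappa\})$. If $\kappa\le1$, then $\epsilon(u)\le\delta^2$. So in all cases $\epsilon(u)=o(\min\{1,\kappa\})$. By~\eqref{eq-d},
\[
\E_y(1-e^{-u\tau'})\le\P_y(\tau'>0)=q(s)\ll\delta.
\]
Hence the left side of~\eqref{eq-key1} is $1-(1-\alpha)^M+o(\min\{1,\kappa\})$. For every $m$ we have
\[
1-(1-\alpha)^m=\alpha\sum_{i<m}(1-\alpha)^i=(1+o(1))\Phi(u)\sum_{i<m}(1-\alpha)^i.
\]
Moreover, $\min\{1,\kappa\}\ll1-e^{-M\alpha}\le1-(1-\alpha)^M$. Both estimates follow.

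\vspace{1ex}
\noindent{\em Case (ii): $\Phi(u)\ll\Phi(s)$.} Here $\kappa\ll\delta$, so $\kappa\to0$ whether $M$ is constant or tends to infinity. By~\eqref{eq-q}, $q(u)\to0$. Since $\tau'\le\tau$ and $M\alpha\le\kappa$, we obtain~\eqref{eq-key2}. We also see that the right side of~\eqref{eq-key1} is $(1+o(1))\kappa$.

The conditional expectation of $e^{-u\tau'}$ given $y'$ is $e^{-u\tau}+e^{-s\tau}(1-e^{-u\tau})$. Put
\[
\gamma=\E_y[e^{-s\tau}(1-e^{-u\tau})]=q(s+u)-q(s).
\]
By~\eqref{eq-block}, the left side of~\eqref{eq-key1} equals
\[
\kappa-(1+o(1))\gamma+M\alpha+o(\kappa).
\]
Since $\gamma-M\alpha=d(s+u)-d(s)$ and $M\alpha\le\kappa$, it remains to show that
\begin{equation}\label{eq-last}
d(s+u)-d(s)=o(\kappa).
\end{equation}

If $M$ is constant, then so is $s$. Both $\gamma$ and $\alpha$ are at most $u/s$, and~\eqref{eq-last} follows from $u=o(\Phi(u))$.

If $M\to\infty$ and $u\ge s$, then $M\Phi(s+u)\le\delta+\kappa\ll\delta$ and $\kappa\ge\delta$. By~\eqref{eq-d}, $d(s+u)-d(s)\ll\delta^2=o(\kappa)$.

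Finally, suppose that $M\to\infty$ and $u<s$. On $[s,3s]$ we have $d\ll\delta^2$ by~\eqref{eq-d}. The inequality $t^2e^{-t}\le2(1-e^{-t})$ shows that on the same interval,
\[
|d''|\le\E_y[\tau^2e^{-s\tau}]+M\int_Y\varphi^2e^{-s\varphi}\,d\mu\le2s^{-2}(q(s)+\delta)\ll\delta/s^2.
\]
Taylor's formula with increment $s\sqrt\delta$ now gives $d'\ll\delta^{3/2}/s$ on $[s,2s]$. By concavity, $\kappa\ge\delta u/s$. Hence $d(s+u)-d(s)\ll\delta^{3/2}u/s\le\delta^{1/2}\kappa$, which proves~\eqref{eq-last}. \qed

\section{A uniform Tauberian theorem}
\label{app-taub}

For regularly varying $a_n$, the following is Karamata's theorem with uniformity in a parameter (compare~\cite[Section~3.1]{MT13}). In general it follows by compactness.

\begin{lemma}\label{lem-taub}
Suppose that $a_n$ satisfies~\eqref{eq-reg} and that $\Phi(u)\hat a(u)\to1$. Let $\psi\ge1$ be $\Phi$-uniform, and let $\hat L$ be the transfer operator of the tower of height $\psi$. Then $a_n^{-1}\sum_{j\le n}\hat L^j1_Z\to1$ uniformly on $Z$.
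\end{lemma}

\begin{proof}
By continuity in $u$, we may discard a null set so that $\Phi(u)H^\psi_u(z)\to1$ uniformly over all remaining $z$. Take any such points $z^{(k)}$ and any $n_k\to\infty$. For $t\ge0$, define
\[
U_k(t)=\Phi(1/n_k)\sum_{j\le n_kt}\hat L^j1_Z(z^{(k)}),\qquad V_k(t)=\Phi(1/n_k)\,a_{[n_kt]}.
\]
It suffices to show that $U_k(1)/V_k(1)\to1$ along a subsequence.

For each $u>0$, the Laplace-Stieltjes transforms of $U_k$ and $V_k$ at $u$ are both asymptotic to $\Phi(1/n_k)/\Phi(u/n_k)$. This ratio is monotone in $u$, and by~\eqref{eq-Phi} it lies between $1$ and $1/u$. By Helly's theorem, we may assume that it converges for every $u$. By the extended continuity theorem~\cite[Section~XIII.1]{Feller}, $U_k$ and $V_k$ converge to the same nondecreasing function $U$ at its points of continuity, and the transform of $U$ is the limit of the transforms.

Condition~\eqref{eq-reg} implies that $U$ is continuous at $1$. The transform of $U$ is at least $1/u$ for $u\ge1$, so it does not decay exponentially, and therefore $U(1)>0$. Hence $U_k(1)/V_k(1)\to1$.
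\end{proof}

\begin{thebibliography}{99}

\bibitem{Aaronson78}
J.~Aaronson. Ergodic theory for inner functions of the upper half plane. \emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{14} (1978) 233--253.

\bibitem{Aaronson86}
J.~Aaronson. Random $f$-expansions. \emph{Ann. Probab.} \textbf{14} (1986) 1037--1057.

\bibitem{Aaronson}
J.~Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Math. Surveys and Monographs \textbf{50}, Amer. Math. Soc., 1997.

\bibitem{Aaronson26}
J.~Aaronson. Dual mixing and quasi-mixing of inner function restrictions. Preprint 2026, arXiv:2609.00217.

\bibitem{AaronsonDenker90}
J.~Aaronson and M.~Denker. Upper bounds for ergodic sums of infinite measure preserving transformations. \emph{Trans. Amer. Math. Soc.} \textbf{319} (1990) 101--138.

\bibitem{AZ}
J.~Aaronson and R.~Zweim\"uller. Limit theory for some positive stationary processes with infinite mean. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{50} (2014) 256--284. arXiv:1008.3919.

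\bibitem{DarlingKac57}
D.~A. Darling and M.~Kac. On occupation times for Markoff processes. \emph{Trans. Amer. Math. Soc.} \textbf{84} (1957) 444--458.

\bibitem{Erickson73}
K.~B. Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} \textbf{185} (1973) 371--381.

\bibitem{Feller}
W.~Feller. \emph{An Introduction to Probability Theory and its Applications, II}. Second edition, Wiley, New York, 1971.

\bibitem{HanselRaoult}
G.~Hansel and J.-P. Raoult. Ergodicity, uniformity and unique ergodicity. \emph{Indiana Univ. Math. J.} \textbf{23} (1973) 221--237.

\bibitem{Loynes}
R.~M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} \textbf{58} (1962) 497--520.

\bibitem{MT13}
I.~Melbourne and D.~Terhesiu. First and higher order uniform dual ergodic theorems for dynamical systems with infinite measure. \emph{Israel J. Math.} \textbf{194} (2013) 793--830. arXiv:1105.5085.

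\bibitem{Thaler95}
M.~Thaler. A limit theorem for the Perron-Frobenius operator of transformations on $[0,1]$ with indifferent fixed points. \emph{Israel J. Math.} \textbf{91} (1995) 111--127.

\bibitem{Zweimuller00}
R.~Zweim\"uller. Ergodic properties of infinite measure-preserving interval maps with indifferent fixed points. \emph{Ergodic Theory Dynam. Systems} \textbf{20} (2000) 1519--1549.

\end{thebibliography}
\end{document}
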